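\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ol}{\overline}

\title{Sharp estimates on arm events of every order\\ for conformal loop ensembles and SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

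\begin{document}
\maketitle

\begin{abstract}
For every $\kappa\in(8/3,8)$ and $j\ge1$, we show that CLE$_\kappa$ makes $2j$ crossings of an annulus of inner radius $\eps$ with probability $C\eps^{\xi}(1+O(\eps^c))$, where $\xi$ is the predicted interior or boundary arm exponent. The number of loops sharing the crossings may be prescribed or left free. We prove the same for chordal SLE$_\kappa$, for every $\kappa\in(0,8)$, with no condition on the topology of the crossings. This extends the up-to-constants estimates of Gao, Nolin and Qian, which concern four arms and $\kappa\in(8/3,4]$.

The proof uses no separation lemma. We decompose according to the first scale at which exactly $2j$ crossings are left, and apply an estimate for multiple SLE that is uniform in the marked points.
\end{abstract}

\tableofcontents

\section{Introduction}

The conformal loop ensembles CLE$_\kappa$, $\kappa\in(8/3,8)$, were defined by Sheffield \cite{She} to describe all the interfaces of a critical planar model at once, while chordal SLE$_\kappa$ describes one of them. The loops are simple and disjoint for $\kappa\le4$ \cite{SW}. For $\kappa>4$ they touch themselves, each other and the boundary.

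An arm event asks that these curves cross an annulus a given number of times. Its probability is expected to decay as a power of the inner radius, with the interior and boundary exponents (see \cite{Dup})
\begin{equation}\label{eq:exp}
\xi_{2j}=\frac{16j^2-(\kappa-4)^2}{8\kappa},\qquad
\xi^+_{2j}=\frac{j(4j+4-\kappa)}{\kappa},\qquad
\xi^+_{2j-1}=\frac{(j-1)(4j+4-\kappa)}{\kappa}.
\end{equation}
For $\kappa=6$ these are percolation exponents \cite{SmW}. The two-arm events of SLE are well understood \cite{Bef,LR,Law}. More arms were studied in \cite{WZ,Wu1,Wu2}, for events in which the curve hits prescribed arcs in a prescribed order.

Gao, Nolin and Qian \cite{GNQ} pointed out a gap in the interior upper bounds of \cite{Wu1,Wu2}, caused by this restriction on the topology. For four arms and $\kappa\in(8/3,4]$, they removed the restriction and obtained up-to-constants estimates for both CLE and SLE. Their main tool is a separation lemma for clusters of the Brownian loop soup. Other bounds on crossings are in \cite{BW}, which treats a fixed annulus and a large number of crossings, and in the appendices of \cite{AMY2,KKMT}. For instance, it is shown in \cite{KKMT} that six crossings of nested CLE$_4$ have an exponent larger than $2$, whereas \eqref{eq:exp} predicts $9/2$. To our knowledge, the exponent of the unrestricted event with six or more arms has not been established for general $\kappa$.

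We establish all the exponents \eqref{eq:exp}, on the whole range of $\kappa$, and we replace up-to-constants bounds by asymptotics. Write
\[
p(\eps)\cong\eps^\xi\quad\text{if}\quad p(\eps)=C\eps^\xi\,(1+O(\eps^c))\text{ as }\eps\to0,\text{ for some }C\in(0,\infty)\text{ and }c>0 .
\]
Let $B_r$ be the open disk of radius $r$ centered at $0$, and let $A_{s,r}=B_r\setminus\ol B_s$. A \emph{crossing} of $A_{s,r}$ by a curve is a sub-arc with one endpoint in $B_s$ and the other outside $B_r$. The number of crossings is the largest number of such sub-arcs with non-overlapping parameter intervals. For a family of curves, we add up these numbers. By monotonicity, our results are unchanged if $B_s$ is replaced by its closure.

\subsection{Arm events for CLE}

Consider a non-nested CLE$_\kappa$ in the unit disk $\Db$. For $1\le k\le j$, we define two events.
\begin{itemize}
\item $\Ac_{2j}(\eps,r)$: the loops make at least $2j$ crossings of $A_{\eps,r}$ in total.
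\item $\Ec_{j,k}(\eps,r)$: there are $k$ distinct loops, each crossing $A_{\eps,r}$, which together make at least $2j$ crossings.
\end{itemize}
Let $\Ac^+_{2j}(\eps,r)$ and $\Ec^+_{j,k}(\eps,r)$ be the same events for a CLE$_\kappa$ in the upper half-plane $\Hb$.

\begin{theorem}\label{thm:cle}
Let $\kappa\in(8/3,8)$, $1\le k\le j$ and $r\in(0,1)$. Then
\begin{align*}
\Pb(\Ac_{2j}(\eps,r))&\cong\eps^{\xi_{2j}}, & \Pb(\Ec_{j,k}(\eps,r))&\cong\eps^{\xi_{2j}},\\
\Pb(\Ac^+_{2j}(\eps,r))&\cong\eps^{\xi^+_{2j}}, & \Pb(\Ec^+_{j,k}(\eps,r))&\cong\eps^{\xi^+_{2j}}.
\end{align*}
Moreover, for all $0<\eps<r<1$, each probability is at most $C(\eps/r)^\xi$, where $\xi$ is its exponent and $C$ depends only on $\kappa$ and $j$. The same statements hold for nested CLE$_\kappa$.
\end{theorem}

The case $j=2$, $\kappa\le4$ contains \cite[Theorem 1.1]{GNQ}. For Bernoulli percolation, sharp asymptotics of arm probabilities were studied by coupling methods in \cite{DGLZ}.

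Here is the idea of the proof. Reveal every piece of loop that leaves $B_r$, up to its entrance in $B_s$, where $s$ is the first dyadic scale at which only $2j$ crossings remain. By a theorem of Ambrosio, Miller and Yuan \cite{AMY}, the $2j$ tips are then joined by a multiple SLE. Its chords cannot return to $\partial B_r$, so the arm event says exactly that all $j$ chords meet $B_\eps$. The scale $s$ is small only if there are $2j+2$ crossings down to scale $2s$. As usual, extra arms are expected to be more costly, and this suggests a \emph{downward} induction on $j$. We start it from a rough bound for a very large number of crossings. The tips need not be separated, because the next estimate holds wherever they are.

\subsection{Green's function for multiple SLE}

Let $\Qb$ be the law of a multiple SLE$_\kappa$, with any link pattern, in a simply connected domain $\Omega\ne\Cb$ (see Section~\ref{sec:prelim}). Let $n\ge2$ and $s>0$. We consider two situations.
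\begin{itemize}
\item (Interior case) $n$ is even, $B_s\subset\Omega$, and there are $n$ marked points. We set $\xi=\xi_n$.
\item (Boundary case) $B_s\cap\Hb\subset\Omega\subset\Hb$, and there are $n$ marked points outside $(-s,s)$. If $n$ is odd, there is one more marked point, at $0$. We set $\xi=\xi_n^+$.
\end{itemize}
Let $E_\eps$ be the event that every chord meets $B_\eps$.

\begin{theorem}\label{thm:green}
Let $\kappa\in(0,8)$. There are $C,c>0$, depending only on $\kappa$ and $n$, with the following property. In both situations there is $\mathsf g\in(0,Cs^{-\xi}]$, depending on the marked domain and the link pattern, such that
\[
\big|\Qb(E_\eps)-\mathsf g\,\eps^\xi\big|\le C(\eps/s)^{\xi+c}\qquad\text{for all }0<\eps\le s .
\]
In particular, $\Qb(E_\eps)\le 2C(\eps/s)^\xi$.
\end{theorem}

Green's functions for two chords are due to Zhan \cite{Zh1,Zh2}. For $\kappa\le4$ and any number of chords, the interior Green's function was obtained by Feng, Wu and Yang \cite{FWY}. Huang, Wu and Yang \cite{HWY} proved an up-to-constants boundary estimate for $\kappa\le4$, with the size of a chord measured by a quantity comparable to its capacity. We take from these works, and from Healey and Lawler \cite{HL}, the method of growing all the curves together and comparing them with Dyson Brownian motion. We need in addition the range $\kappa\in(4,8)$, Euclidean distances at the boundary, and uniformity in the marked points. No a priori bound on partition functions is used.

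\subsection{Arm events for SLE}

Let $\Wc_n(\eps,r)$ be the event that a chordal SLE$_\kappa$ makes at least $n$ crossings of $A_{\eps,r}$.

\begin{theorem}\label{thm:sle}
Let $\kappa\in(0,8)$, $j\ge1$ and $r\in(0,1)$.
\begin{enumerate}
\item For SLE$_\kappa$ in $\Db$ between two distinct boundary points, $\Pb(\Wc_{2j}(\eps,r))\cong\eps^{\xi_{2j}}$.
\item For SLE$_\kappa$ in $\Hb$ from $-1$ to $\infty$, $\Pb(\Wc_{2j}(\eps,r))\cong\eps^{\xi^+_{2j}}$.
\item For SLE$_\kappa$ in $\Hb$ from $0$ to $\infty$, $\Pb(\Wc_{2j+1}(\eps,r))\cong\eps^{\xi^+_{2j+1}}$.
\end{enumerate}
Moreover, for all $0<\eps<r<1$, each probability is at most $C(\eps/r)^\xi$, where $\xi$ is its exponent and $C$ depends only on $\kappa$ and $j$.
\end{theorem}

This contains the four-arm estimates for SLE of \cite{GNQ}. The interior event of \cite[Proposition 4.1]{Wu1} forces $2j$ crossings, so Theorem~\ref{thm:sle} supplies the upper bound claimed there, for every $j$ and with no $\eps^{o(1)}$ loss. For $\kappa>4$, our events correspond to alternating arms. We do not treat the other color patterns considered in \cite{Wu2}, and we do not compute the multiplicative constants.

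\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:rough} gives the rough bound that starts the induction, and Section~\ref{sec:green} proves Theorem~\ref{thm:green}. In Section~\ref{sec:cle} we carry out the induction in a general setting and deduce Theorem~\ref{thm:cle}. Theorem~\ref{thm:sle} is proved in Section~\ref{sec:sle}.

\section{Preliminaries}\label{sec:prelim}

Constants $C,c>0$ may change from line to line. Unless stated otherwise, they depend only on $\kappa$ and on the number of arms. We set $h=(6-\kappa)/(2\kappa)$. If $K\subset\ol B_t$ is a hull in $\Hb$, its mapping-out function satisfies $|g_K(z)-z|\le3t$.

\paragraph{Multiple SLE.}
Let $\kappa\in(0,8)$. Take a simply connected domain with an even number of distinct marked prime ends, and a planar pairing $\alpha$ of them. A \emph{multiple SLE$_\kappa$} is a random family of non-crossing chords joining the pairs of $\alpha$, with the following property. Given the other chords, each chord is an SLE$_\kappa$ in the component of their complement that has its endpoints on the boundary. The \emph{strand} from a marked point is the chord with that endpoint, oriented away from it. The following facts are proved in \cite{PW,BPW} for $\kappa\le4$ and in \cite{Wu3,Zh3,AHSY} for $\kappa>4$. See in particular \cite[Theorems 1.2 and 1.3]{AHSY} and \cite[Theorem 1.3]{AMY}.
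\begin{itemize}
\item[(M1)] The multiple SLE$_\kappa$ exists, is unique in law, and is conformally invariant.
\item[(M2)] Stop one strand at a stopping time before it has hit or separated any of the other marked points. The remainder is then a multiple SLE$_\kappa$ in the slit domain, with the same pairing.
\item[(M3)] There is a smooth function $Z_\alpha>0$ of the marked points of $\Hb$, M\"obius covariant with weight $h$ at each point, such that for every $i$,
\[
\Big[\frac\kappa2\partial_i^2+\sum_{k\ne i}\Big(\frac2{x_k-x_i}\partial_k-\frac{2h}{(x_k-x_i)^2}\Big)\Big]Z_\alpha=0 .
\]
The initial part of the $i$-th strand is the Loewner chain whose driving function has increments $\sqrt\kappa\,dB+\kappa\,\partial_i\log Z_\alpha\,dt$.
\end{itemize}

\paragraph{Dyson Brownian motion.}
On the circle, we take $x_1<\dots<x_n<x_1+2\pi$ and set
\[
v(y)=\cot(y/2),\qquad \Delta(x)=\prod_{i<k}\sin\frac{x_k-x_i}2 .
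\]
On the line, we take $x_1<\dots<x_n$ and set $v(y)=2/y$ and $\Delta(x)=\prod_{i<k}(x_k-x_i)$. Let $P_t$ be the semigroup of
\begin{equation}\label{eq:dyson}
dX^i_t=\sqrt\kappa\,dB^i_t+2\sum_{k\ne i}v(X^i_t-X^k_t)\,dt .
\end{equation}
Since $8/\kappa>1$, the solution exists for all time, without collisions.
\begin{itemize}
\item[(D1)] On the circle, modulo rotations, let $\mu$ be the probability measure with density proportional to $\Delta^{8/\kappa}$. For $t\ge1$, the law $P_t(x,\cdot)$ has density $1+O(e^{-ct})$ with respect to $\mu$, uniformly in both variables \cite[Section 5.1]{HL}.
\item[(D2)] On the line, the transition density satisfies
\[
p_t(x,y)=p_t(0,y)\exp\Big(O\Big(\frac{|x|^2+|x||y|}t\Big)\Big),\qquad
p_t(0,y)=C\,t^{-d/2}e^{-|y|^2/(2\kappa t)}\Delta(y)^{8/\kappa},
\]
where $d=n+4n(n-1)/\kappa$. This follows from the formula for $p_t$ in terms of the generalized Bessel function $J$ \cite{Ro1} and from the bound $|\log J(x,y)|\le|x||y|$ \cite{Ro2}.
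\end{itemize}

\paragraph{Crossings by one SLE.}
Let $\eta$ be an SLE$_\kappa$, $\kappa\in(0,8)$, from $a$ to $b$ in a simply connected domain $\Omega$ with locally connected boundary. By the middle third or fifth of an annulus, we mean the concentric annulus that occupies this central fraction on the logarithmic scale.
\begin{itemize}
\item[(S1)] For every $\lambda>0$ there are $m$ and $C$, depending only on $\kappa$ and $\lambda$, such that the following holds. If some path from $a$ to $b$ in $\Omega$ crosses the middle third of $A_{s,r}$ at most twice, then $\eta$ makes $m$ crossings of $A_{s,r}$ with probability at most $C(s/r)^\lambda$.

This is due to Kemppainen and Smirnov \cite[Theorem 1.10, Proposition 3.5 and Lemma 3.6]{KS}. Their proposition is stated in the disk, which is used in its proof only to bound the minimal number of crossings.
\item[(S2)] For any simple chord from $a$ to $b$, the curve $\eta$ is arbitrarily close to it with positive probability, in the uniform spherical distance modulo parametrization \cite{MW,TY}.
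\end{itemize}

\paragraph{Explorations of CLE.}
Let $\kappa\in(8/3,8)$. From now on, CLE means nested CLE, and the non-nested ensemble is the set of its outermost loops. Only finitely many loops have spherical diameter larger than a given positive number. We use the SLE$_\kappa(\kappa-6)$ exploration of \cite{She,SW,MSW}; see also \cite[Proposition 1.10]{AMY}.

Started from a boundary point and aimed at an interior point $z$, the exploration traces outermost loops one after another, until it finds the one that surrounds $z$. For $\kappa>4$ it may leave a loop unfinished, when it separates $z$ from the starting point (the \emph{root}) of that loop. In that case we trace the rest of the loop before going on. At any fixed positive capacity time before the end, a loop is a.s.\ being traced.
\begin{itemize}
\item[(C1)] At a stopping time when a loop has just been completed, the components of the unexplored set are simply connected, and the remaining loops form independent CLEs in them.
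\item[(C2)] At a stopping time when a loop is being traced, the rest of that loop is an SLE$_\kappa$ from the tip to the root, in the unexplored domain. One of the two boundary arcs between these points consists of points of the traced piece, visited in order.
\end{itemize}
A \emph{monochordal CLE} is an SLE$_\kappa$ together with independent CLEs in the components of its complement. The next statement is the partial exploration theorem of \cite[Section 1.2.2]{AMY}, combined with \cite[Theorem 1.6(iv)]{AMY}, for $U=B_s\cap D$ and $V=B_r\cap D$.
\begin{itemize}
\item[(C3)] Take a CLE or a monochordal CLE in $D\in\{\Db,\Hb\}$, and $0<s<r<1$. Reveal all maximal pieces of curves that avoid $B_s$ and meet the complement of $B_r$. Let $\Omega$ be the unexplored component containing $B_s\cap D$. It is simply connected. Mark on it the tips of the revealed pieces, and any endpoint of the chord that has not been revealed. Given the revealed pieces and the way the marked points are paired inside $\Omega$, the curves that join them form a multiple SLE$_\kappa$ in $\Omega$.
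\end{itemize}

\section{A rough bound on many crossings}\label{sec:rough}

In this section $\kappa\in(8/3,8)$. A CLE in an open set with simply connected components means a family of independent CLEs, one in each component.

\begin{proposition}\label{prop:rough}
For every $\lambda>0$ there are $m$ and $C$, depending only on $\kappa$ and $\lambda$, with the following property. Let $O$ be an open set whose components are simply connected, with locally connected boundaries. Then for all $0<s<r$, a CLE in $O$ makes $m$ crossings of $A_{s,r}$ with probability at most $C(s/r)^\lambda$.
\end{proposition}

We begin with a single crossing, first in the half-plane and then in a general open set.

\begin{lemma}\label{lem:half}
For a CLE in $\Hb$, some loop crosses $A_{\rho,1}$ with probability at most $C\rho^c$.
\end{lemma}

\begin{proof}
If a loop crosses, then so does the outermost loop around it. For $\kappa\le4$, the lemma thus follows from the two-arm estimate \cite[Proposition 3.2]{GNQ} and scaling.

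For $\kappa>4$, run the chordal SLE$_\kappa(\kappa-6)$ exploration from $0$ to $\infty$, with hulls $K_t$. The distance between the driving function and the force point is a multiple of a Bessel process of dimension $3-8/\kappa\in(1,2)$. At a zero $\tau$ of this process, each loop lies in $\ol{K_\tau}$ or in the closure of $\Hb\setminus K_\tau$. So no loop crosses if $B_{2\rho}\cap\Hb\subset K_\tau\subset B_{1/2}$ for some zero $\tau$.

The curve is transient and hits both half-lines at arbitrarily large times \cite{MS}, so it swallows every bounded set. Hence there is $L$ with the following property. From any initial positions of the driving and force points in $[-4,4]$, with probability at least $1/2$ there is a zero at which the hull contains $B_4\cap\Hb$ and is contained in $B_L$. To see the uniformity, wait for the first zero and restart there. By scaling and the bound $|g_K(z)-z|\le3t$, given the curve up to its exit from $B_t$, with probability at least $1/2$ there is a zero $\tau$ with $B_t\cap\Hb\subset K_\tau\subset B_{(L+3)t}$. We apply this successively with $t=2\rho(L+4)^i$, $i=0,1,\dots$
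\end{proof}

The next lemma passes from a conformal bound to a Euclidean one, as is done for a single curve in \cite[Section 2]{KS}.

\begin{lemma}\label{lem:one}
Let $O$ be an open set with simply connected components, whose complement meets $\partial B_t$ for every $t\in[s,r]$. For a CLE in $O$, some loop crosses $A_{s,r}$ with probability at most $C(s/r)^c$.
\end{lemma}

\begin{proof}
We may assume that $L=\log(r/s)$ is large. For $z\in O\cap A_{s,r}$, let $w(z)=\dist(z,\partial O)/|z|$, so that $w\le2$. Give each component its hyperbolic metric, which is comparable to $|dz|/\dist(z,\partial O)$, and fix a maximal $1$-separated set in each. Let $\mathcal N_k$ be the set of these points that lie within hyperbolic distance $1$ of $\{z\in O\cap A_{s,r}:w(z)\ge k^{-2}\}$. Comparing areas in each dyadic shell gives $|\mathcal N_k|\le CLk^4$.

A crossing loop contains two points $x,y$ of the same component $\Omega$, with $|x|<2s$ and $|y|>r/2$. Let $\zeta$ be the unit-speed geodesic from $x$ to $y$, with time shifted so that $|\zeta(0)|=\sqrt{sr}$. While $\zeta$ is in the annulus, $|\frac d{dt}\log|\zeta||\le Cw(\zeta)$, and $w(\zeta)$ changes by a bounded factor in unit time. Let $k_\pm$ be the first integer $k\ge c_0L$ with $w(\zeta(\pm k))\ge k^{-2}$. Before this time, $\log|\zeta|$ varies by at most $Cc_0L+C\sum_kk^{-2}$, which is less than $L/4$ if $c_0$ is small. Since $\zeta$ must reach $x$ and $y$, both integers exist, and $\zeta(\pm k_\pm)\in A_{s,r}$.

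Let $k=k_-+k_+\ge c_0L$, and choose $z_\pm\in\mathcal N_k$ within distance $1$ of $\zeta(\pm k_\pm)$. Map $\Omega$ onto $\Hb$ by $f$, with $f(z_-)=i$ and $f(z_+)=ie^{\ell}$, where $\ell\ge k-2$. The geodesic from $f(x)$ to $f(y)$ passes within distance $1$ of $i$ and then of $ie^\ell$. Therefore $|f(x)|\le C$ and $|f(y)|\ge e^k/C$. For a fixed pair $(z_-,z_+)$, Lemma~\ref{lem:half} shows that a loop with two such points exists with probability at most $Ce^{-ck}$. A union bound gives $\sum_{k\ge c_0L}CL^2k^8e^{-ck}\le Ce^{-c'L}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
Call a loop \emph{large} if it crosses the middle fifth of $A_{s,r}$. There are finitely many large loops, and only they can cross $A_{s,r}$.

Fix a sequence in which each rational point appears infinitely often. At each step, take the next point $z$. If it lies in the unexplored set, explore its component toward $z$, until a loop that is large or surrounds $z$ has been completed. By (C1), this procedure can be iterated. Each loop surrounds a rational point and is surrounded by finitely many loops, so it is found after finitely many steps.

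Let $\gamma_1,\gamma_2,\dots$ be the large loops in their order of discovery. Once $\gamma_i$ is complete, the complement of the unexplored set meets every circle of the middle fifth. By (C1) and Lemma~\ref{lem:one}, $\gamma_{k+1}$ exists with probability at most $(C(s/r)^c)^k$. We fix $k$ with $ck\ge\lambda$.

Now stop the tracing of $\gamma_i$ when it completes its first crossing of the middle fifth. A path that runs close to the boundary arc given by (C2) joins the tip to the root and crosses the middle third at most once. By (C2) and (S1), the rest of $\gamma_i$ makes $m'$ crossings of $A_{s,r}$ with conditional probability at most $C(s/r)^\lambda$, for a suitable $m'$. Otherwise $\gamma_i$ makes fewer than $m'+3$ crossings. The proposition follows with $m=k(m'+3)$.
\end{proof}

\section{Green's function for multiple SLE}\label{sec:green}

We prove Theorem~\ref{thm:green}, first in two reference domains.
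\begin{itemize}
\item In the interior case, the domain is $\Db$, the \emph{target} is $0$, and the marked points are $e^{ix_1},\dots,e^{ix_n}$. We use radial Loewner chains. Let $\phi(x,\eps)$ be the probability that all strands enter $B_\eps$.
\item In the boundary case, the domain is $\Hb$, the target is $\infty$, and the marked points are $x_1,\dots,x_n$, together with $\infty$ if $n$ is odd. We use chordal Loewner chains and never grow a strand from $\infty$. Let $\phi(x,R)$ be the probability that all $n$ strands leave $\ol B_R$.
\end{itemize}

\subsection{Growing the strands}

We write $Z_\alpha(x)$ for the partition function in these coordinates, with the usual renormalization at $\infty$ when $n$ is odd. With $v$ and $\Delta$ as in Section~\ref{sec:prelim}, set
\[
Z_*=\Delta^{2/\kappa},\qquad G=Z_*/Z_\alpha,\qquad u=1/G,\qquad
\Dc_i=\frac\kappa2\partial_i^2+\sum_{k\ne i}\big[v(x_k-x_i)\partial_k+h\,v'(x_k-x_i)\big].
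\]
In the boundary case, $\Dc_iZ_\alpha=\Dc_iZ_*=0$. The function $Z_\alpha$ is homogeneous of degree $-2\lfloor n/2\rfloor h$, so $G$ is homogeneous of degree $n(n-1)/\kappa+2\lfloor n/2\rfloor h=\xi$. In the interior case, a change of coordinates in (M3) (see \cite{ScW,FWY}) and a direct computation give
\[
\Dc_iZ_\alpha=\frac{(6-\kappa)(\kappa-2)}{8\kappa}Z_\alpha,\qquad \Dc_iZ_*=\frac{1-n^2}{2\kappa}Z_* .
\]
The difference of these two constants is $\xi$.

Suppose that initial pieces of the strands have been explored. Let $g$ be the normalized uniformizing map of the component of the target, and let $X$ be the vector of images of the tips. Define
\[
M=g'(0)^\xi\,G(X)\quad\text{(interior case)},\qquad M=G(X)\quad\text{(boundary case)}.
\]
When one strand grows, the equations above show that $M$ is a local martingale, until two coordinates of $X$ collide. Weighting by $M$ replaces $Z_\alpha$ by $Z_*$ in the drift. The strand then becomes an SLE$_\kappa(2,\dots,2)$, with force points at the other tips.

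\begin{lemma}\label{lem:common}
The $n$ strands can be explored simultaneously, each adding capacity at unit rate, in such a way that
\begin{equation}\label{eq:sde}
dX^i_t=\sqrt\kappa\,dB^i_t+\kappa\,\partial_i\log Z_\alpha(X_t)\,dt+\sum_{k\ne i}v(X^i_t-X^k_t)\,dt
\end{equation}
up to the lifetime $T$ of this equation. At any stopping time before $T$, the remainder is a multiple SLE$_\kappa$ in the component of the target.
\end{lemma}

\begin{proof}
This is the common-time parametrization of \cite{HL,FWY,HWY}, written there for $\kappa\le4$. The construction is local, and we recall it to show that it applies for all $\kappa<8$.

Stop the strands when they leave disjoint neighborhoods of the marked points. Parametrize the $i$-th one by its own capacity $t_i$, with driving function $w_i$. Let $\psi_i$ be the map that removes the other strands once the $i$-th has been mapped out, in angular coordinates in the radial case. Thus $X^i=\psi_i(w_i)$. By (M2) and (M3), the stopped strands have a density with respect to independent SLEs. It is a multi-time martingale of the form
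\[
Z_\alpha(X)\prod_i\psi_i'(w_i)^h\,e^{A},
\]
where $A$ is a $C^1$ function of $(t_1,\dots,t_n)$; see \cite{Dub} and \cite[Section 2]{HWY}.

Let $dt_i=\psi_i'(w_i)^{-2}dt$. Under the independent law, the time-changed $w_i$ are orthogonal local martingales, and It\^o's formula gives
\[
dX^i=\psi_i'\,dw_i+(\kappa/2-3)\,\psi_i''\,dt_i+\sum_{k\ne i}v(X^i-X^k)\,dt .
\]
Girsanov's theorem adds the drift $\kappa\,\partial_i\log Z_\alpha\,dt+\kappa h\,\psi_i''\,dt_i$. Since $\kappa h=3-\kappa/2$, this is \eqref{eq:sde}. Optional stopping identifies the conditional law of the strands until they leave their neighborhoods, and (M2) identifies the rest.

When a strand leaves its neighborhood, we uniformize and start again, with neighborhoods of size proportional to the smallest gap. The restart times cannot accumulate while $X$ stays in a compact set of configurations.
\end{proof}

Along this exploration, $M_t$ is a local martingale, and weighting by it turns \eqref{eq:sde} into \eqref{eq:dyson}. In the interior case $g_t'(0)=e^{nt}$. Since \eqref{eq:dyson} has infinite lifetime, Girsanov's theorem gives, for $f\ge0$,
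\begin{equation}\label{eq:girs}
\Eb[f(X_t);\,T>t]=
\begin{cases}e^{-n\xi t}\,G(x)\,P_t(uf)(x)&\text{(interior case)},\\ G(x)\,P_t(uf)(x)&\text{(boundary case)}.\end{cases}
\end{equation}

We now relate $T$ to the geometry. For $\kappa>4$ the strands can touch, so a deterministic argument is not available. Let $F=\ol B_\eps$ in the interior case. In the boundary case, let $F=\ol\Hb\setminus B_R$, where $R>\max|x_i|$. Let $E$ be the event that all strands enter the interior of $F$.

\begin{lemma}\label{lem:survive}
\begin{enumerate}
\item Let $\tau$ be a bounded stopping time such that the explored hull is disjoint from $F$ at all times $t\le\tau$ with $t<T$. Then $T>\tau$ a.s.\ on $E$.
\item We have $G(x)\le\ol M\cdot\Qb(\text{all strands hit }F)$, where $\ol M$ is the supremum of $M$ over configurations that do not enter the interior of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from any configuration disjoint from $F$. Grow the strands one at a time, each until it hits $F$, and stop everything if a collision occurs. Let $M^F$ be the final value of $M$, with $M^F=0$ after a collision. Because $2\ge\kappa/2-2$, an SLE$_\kappa(2,\dots,2)$ never collides with its force points, so it does reach $F$. Hence the expectation of $M^F$ is the initial value of $M$. This proves the second claim.

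We check that a.s.\ no collision occurs on $E$. At a collision, the growing strand hits another marked point or cuts it off from the target. A tip that is already on $F$ cannot be cut off. If another marked point is cut off, the chord ending there stays in the closure of a component that does not contain the target, so $E$ fails. The strand a.s.\ does not hit a marked point other than its own endpoint. If it hits its own endpoint, its chord is complete without having entered the interior of $F$, and $E$ fails again.

So on $E$, the variable $M^F$ is positive. It is the value of $M$ when every strand is stopped on hitting $F$, and hence does not depend on the starting configuration. Let $\tau_m\uparrow T$ be the exit times of an exhausting sequence of compact sets of configurations, and let $t$ be a bound for $\tau$. Starting from the configuration at time $\tau_m$, we get
\[
\Eb[M^F\one_E;\,\tau_m\le\tau]\le\Eb[M_{\tau_m};\,\tau_m\le t]=G(x)\,\Pb^*(\tau_m\le t),
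\]
where $\Pb^*$ is the law of \eqref{eq:dyson}. The right-hand side tends to $0$, so $\Qb(E,\,T\le\tau)=0$.
\end{proof}

\subsection{Interior case}

\begin{proof}[Proof of Theorem~\ref{thm:green}, interior case]
Take $f=1$ in \eqref{eq:girs}. By (D1), for a large fixed $t$,
\[
1\ge\Qb(T>t)\ge\tfrac12e^{-n\xi t}\,G(x)\,\mu(u)\qquad\text{for all }x .
\]
Thus $\mu(u)<\infty$ and $G$ is bounded. For $\rho\le1/10$, let $\Phi(\rho)=\mu(u\,\phi(\cdot,\rho))$. It is finite, and it is positive by the second part of Lemma~\ref{lem:survive}.

Let $\eps_\pm=e^{-nt}\rho(1\mp\rho)^{-2}$. On $\{T>t\}$, Koebe's distortion theorem gives $B_{\eps_-}\subset g_t^{-1}(B_\rho)\subset B_{\eps_+}$. Since $\eps_+<e^{-nt}/4$, the hull stays away from $\ol B_{\eps_+}$ up to time $t$. By Lemmas~\ref{lem:common} and~\ref{lem:survive},
\[
\phi(x,\eps_-)\le\Eb[\phi(X_t,\rho);\,T>t]\le\phi(x,\eps_+).
\]
By \eqref{eq:girs} and (D1), the middle term is $e^{-n\xi t}G(x)\Phi(\rho)(1+O(e^{-ct}))$. Given $\eps\le\rho/C$, choose $t$ first so that $\eps_-=\eps$, and then so that $\eps_+=\eps$. This yields, uniformly in $x$,
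\begin{equation}\label{eq:int}
\eps^{-\xi}\phi(x,\eps)=G(x)\,\rho^{-\xi}\Phi(\rho)\,\big(1+O(\rho+(\eps/\rho)^c)\big).
\end{equation}
Letting $\eps\to0$ shows that $\rho^{-\xi}\Phi(\rho)=C_\alpha(1+O(\rho))$ for some $C_\alpha\in(0,\infty)$. Taking $\rho=\sqrt\eps$ in \eqref{eq:int}, we obtain $\phi(x,\eps)=C_\alpha G(x)\eps^\xi(1+O(\eps^c))$.

Now let $\Omega\supset B_s$ have conformal radius $\Upsilon\ge s$ at $0$. Its uniformizing map sends $B_\eps$ between two disks of radii $(\eps/\Upsilon)(1+O(\eps/\Upsilon))$. The theorem follows with $\mathsf g=C_\alpha G(x)\Upsilon^{-\xi}$, since $G$ is bounded and there are finitely many link patterns. The case $\eps\ge s/C$ is covered by enlarging the constant.
\end{proof}

\subsection{Boundary case}

Here a strand can travel far while gaining little capacity, so we must also control $|X_t|$.

\begin{proof}[Proof of Theorem~\ref{thm:green}, boundary case]
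\textbf{Step 1: survival.} By \eqref{eq:girs}, $P_1u(x)\le u(x)<\infty$. By (D2) and the homogeneity of $u$, it follows in polar coordinates that $\int u(y)p_1(0,y)e^{a|y|}dy<\infty$ for every $a$. Hence, for $|x|\le\sqrt t$ and $0\le f\le1$,
\begin{equation}\label{eq:kernel}
P_tu(x)\asymp t^{-\xi/2},\qquad P_t(uf)(x)=\int u(y)f(y)p_t(0,y)\,dy+O\big(|x|\,t^{-(\xi+1)/2}\big).
\end{equation}
Using $\Qb(T>|x|^2)\le1$ and \eqref{eq:girs}, we deduce that for all $x$ and $t$,
\begin{equation}\label{eq:surv}
G(x)\le C|x|^\xi,\qquad\Qb(T>t)\le C(|x|/\sqrt t)^\xi .
\end{equation}

\textbf{Step 2: the size of $X$.} Let $\sigma_R$ be the first time before $T$ at which $|X_t|=R$, with $\sigma_R=\infty$ if there is none. Since $Z_\alpha$ is homogeneous, \eqref{eq:sde} gives $d|X|^2=2\sqrt\kappa\,|X|\,d\beta+b\,dt$, for a Brownian motion $\beta$ and a constant $b$. Therefore, from any configuration of norm $R/2$, the norm reaches $R$ within time $t$ with probability at most $Ce^{-cR^2/t}$. For $R\ge2|x|$ and $\theta>0$, it follows that
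\[
\Qb(\sigma_R<\infty)\le\Qb(T>\theta R^2)+Ce^{-c/\theta}\,\Qb(\sigma_{R/2}<\infty).
\]
Fix $\theta$ such that $Ce^{-c/\theta}\le2^{-\xi-1}$. Iterating and using \eqref{eq:surv}, we get $\Qb(\sigma_R<\infty)\le C(|x|/R)^\xi$.

Now let $\rho$ be small, $t=\rho^4$ and $|x|\le\rho^2$. The event $H=\{\sigma_\rho\le t\}$ satisfies
\begin{equation}\label{eq:H}
\Qb(H)\le C(|x|/\rho)^\xi e^{-c/\rho^2}\le C\rho|x|^\xi .
\end{equation}

\textbf{Step 3: asymptotics.} Up to time $t\wedge\sigma_\rho$, Loewner's equation keeps the hull inside $B_{C\rho}$, and the uniformizing map moves points by at most $C\rho$. By Lemma~\ref{lem:survive}, if all strands leave $\ol B_{1/2}$, then a.s.\ $T>t$ or $H$ occurs. With $\rho$ fixed, this gives $\phi(x,1)\le C|x|^\xi$. For general $\rho$, together with Lemma~\ref{lem:common}, it gives
\[
\phi(x,1+C\rho)-\Qb(H)\le\Eb[\phi(X_t,1);\,T>t]\le\phi(x,1-C\rho)+\Qb(H).
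\]
Let $\Phi(\rho)=\int u(y)\phi(y,1)p_t(0,y)\,dy$. By \eqref{eq:girs} and \eqref{eq:kernel}, the middle term is $G(x)\Phi(\rho)+O(|x|^{\xi+1}\rho^{-2\xi-2})$. Letting $x\to0$ along a fixed ray shows that $\Phi$ is bounded. Using \eqref{eq:H} and the scaling relation $\phi(x,R)=\phi(x/R,1)$, we obtain, for $|x|\le\rho^2/2$,
\[
\phi(x,1)=G(x)\Phi(\rho)+O\big(|x|^\xi(\rho+|x|\rho^{-2\xi-2})\big).
\]
Letting $x\to0$ along the ray again shows that $\Phi(\rho)=C_\alpha+O(\rho)$ for some $C_\alpha\ge0$. With $\rho=|x|^{1/(2\xi+3)}$, we conclude that
\begin{equation}\label{eq:bdy}
\phi(x,1)=C_\alpha G(x)+O(|x|^{\xi+c}).
\end{equation}
Configurations inside $\ol B_2$ have $|X|\le C$. By \eqref{eq:surv} and the second part of Lemma~\ref{lem:survive} with $R=2$, we have $\phi(x,1)\ge cG(x)$. Hence $C_\alpha>0$.

\textbf{Step 4: general domains.} Let $f:\Omega\to\Hb$ be the conformal map with $f(z)=-s/z+O(z)$ near $0$. By reflection it is univalent in $B_s$. The area theorem shows that the $n$ marked points outside $(-s,s)$ are sent into $[-2,2]$, and that $|f(z)+s/z|\le1$ for $|z|\le s/C$. So $\Qb(E_\eps)$ lies between $\phi(x,s/\eps+1)$ and $\phi(x,s/\eps-1)$. The theorem follows from \eqref{eq:bdy} and \eqref{eq:surv}, with $\mathsf g=C_\alpha G(x)s^{-\xi}$.
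\end{proof}

\section{Proof of Theorem~\ref{thm:cle}}\label{sec:cle}

\subsection{Downward induction on the number of arms}

We use a setting that also covers SLE. Let $\Xc$ be a random locally finite family of loops in $\ol D$, where $D\in\{\Db,\Hb\}$, with at most one chord in addition. The endpoints of the chord lie outside $B_1$, except that one of them may be $0$ when $D=\Hb$. For $0<s<r<1$, let $N(s,r)$ be the number of crossings of $A_{s,r}$ by $\Xc$. It is nondecreasing in $s$ and nonincreasing in $r$. It is odd if $0$ is an endpoint, and even otherwise. Below, $n\ge2$ always has this parity, and $\xi(n)$ stands for $\xi_n$ if $D=\Db$ and for $\xi_n^+$ if $D=\Hb$. Note that $\xi(n+2)>\xi(n)$.

The \emph{outer arcs} are the maximal pieces of curves that avoid $B_s$ and meet the complement of $B_r$. On $\{N(s,r)=n\}$, they have $n$ tips on $\partial B_s$. The tips, together with $0$ in the odd case, are joined in pairs by pieces of curves that stay in $B_r$. We call these pieces the \emph{inner chords}. Let $\Fc_{s,r}$ be generated by the outer arcs and this pairing. On $\{N(s,r)=n\}$, for $\eps\le s$,
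\begin{equation}\label{eq:key}
\{N(\eps,r)\ge n\}=E_\eps:=\{\text{every inner chord meets }B_\eps\}.
\end{equation}
We make two assumptions.
\begin{itemize}
\item[(H1)] For every $\lambda>0$ there are $m$ and $C$ such that $\Pb(N(s,r)\ge m)\le C(s/r)^\lambda$ for all $0<s<r<1$.
\item[(H2)] For all $n$, $s$ and $r$, on $\{N(s,r)=n\}$, the law of the inner chords given $\Fc_{s,r}$ is $W\,d\Qb/\Qb[W]$. Here $\Qb$ is the law of a multiple SLE$_\kappa$ in an $\Fc_{s,r}$-measurable marked domain as in Theorem~\ref{thm:green}, and $\Qb[W]<\infty$. Moreover, one of the following holds.
\begin{itemize}
\item[(a)] $W\equiv1$.
\item[(b)] $\Xc$ is a single chord and $W\ge1$. For $s<\delta\le r/2$, we have $W\le\exp(C\sqrt{\delta/r})$ whenever the inner chords stay in $B_\delta$.
\end{itemize}
\end{itemize}
Given $r$ and $n$, a \emph{type} is a family of events $\Tc(s)\in\Fc_{s,r}$, $0<s<r$, with $\Tc(s)\subset\{N(s,r)=n\}$ and
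\[
\Tc(\eps)\cap\{N(s,r)=n\}=\Tc(s)\cap E_\eps\qquad\text{for }\eps<s .
\]

\begin{proposition}\label{prop:main}
Assume (H1) and (H2).
\begin{enumerate}
\item For all $0<\eps<r<1$, we have $\Pb(N(\eps,r)\ge n)\le C(\eps/r)^{\xi(n)}$, where $C$ depends only on $\kappa$, $n$ and the constants in (H1) and (H2).
\item If $\Tc$ is a type and $\Pb(\Tc(s))>0$ for some $s$, then $\Pb(\Tc(\eps))\cong\eps^{\xi(n)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\xi=\xi(n)$. We use an auxiliary radius $\delta$. In case (a), we take $\delta=r$ and $w=1$. In case (b), we take any $\delta\le r/2$ and $w=\exp(C\sqrt{\delta/r})$.

\textbf{Step 1: one scale.} Let $\eps\le s<\delta$ and $S=\{N(s,\delta)=N(s,r)=n\}$. On $S$, everything in $\Xc$ other than the outer arcs stays in $B_\delta$. In case (a) this holds by definition. In case (b), an inner chord leaving $B_\delta$ would make two more crossings of $A_{s,\delta}$. So $W\le w$ on $S$. For any $B\in\Fc_{s,r}$ contained in $\{N(s,r)=n\}$, (H2) and Theorem~\ref{thm:green} give
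\begin{equation}\label{eq:one}
\Pb(B\cap S\cap E_\eps)\le w\,\Eb\Big[\one_B\frac{\Qb(E_\eps)}{\Qb[W]}\Big]\le C(\eps/s)^\xi\,\Pb(B).
\end{equation}

\textbf{Step 2: the first scale with $n$ crossings.} Suppose that for some $\lambda\ne\xi$,
\begin{equation}\label{eq:hyp}
\Pb(N(s,t)\ge n+2)\le C(s/t)^\lambda\qquad\text{for all }0<s<t<1 .
\end{equation}
We claim that for $\eps\le s<\delta$,
\begin{equation}\label{eq:dec}
\Pb\big(N(\eps,r)\ge n,\ N(s,\delta)\ge n+2\big)\le C(s/\delta)^\lambda(\eps/s)^{\lambda\wedge\xi}.
\end{equation}
Let $s_k=2^{-k}s$, and let $\ell$ be the largest integer with $s_\ell\ge\eps$. The event $\{N(s_\ell,\delta)\ge n+2\}$ has probability at most $C(\eps/\delta)^\lambda$. Outside it, the event in \eqref{eq:dec} provides $k\in[1,\ell]$ with $N(s_{k-1},\delta)\ge n+2$ and $N(s_k,\delta)\le n$. Since
\[
N(s_k,\delta)\ge N(s_k,r)\ge N(\eps,r)\ge n,
\]
the events $S$ and $E_\eps$ then occur at scale $s_k$.

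By Step 1, the crossings of $A_{s_{k-1},\delta}$ are then all made by the outer arcs at scale $s_k$. Let $B\in\Fc_{s_k,r}$ be the event that $N(s_k,r)=n$ and that these outer arcs cross $A_{s_{k-1},\delta}$ at least $n+2$ times. By \eqref{eq:hyp}, $\Pb(B)\le C(s_k/\delta)^\lambda$. Applying \eqref{eq:one} at scale $s_k$ and summing over $k$, we bound the left-hand side of \eqref{eq:dec} by
\[
C(\eps/\delta)^\lambda+C(s/\delta)^\lambda(\eps/s)^\xi\sum_{k=1}^\ell2^{k(\xi-\lambda)} .
\]
Since $\lambda\ne\xi$, this proves \eqref{eq:dec}.

\textbf{Step 3: the upper bound.} Take $\delta=r$ in case (a), $\delta=r/2$ in case (b), and $s=\delta/2$. Adding \eqref{eq:one} and \eqref{eq:dec}, we see that \eqref{eq:hyp} implies
\[
\Pb(N(\eps,r)\ge n)\le C(\eps/r)^{\lambda\wedge\xi(n)}\qquad\text{for all }0<\eps<r<1 .
\]
Now fix $\lambda>\xi(n)$ different from all the $\xi(m)$. By (H1), for some large $m$ of the parity of $n$, we have $\Pb(N(\eps,r)\ge m)\le C(\eps/r)^{\lambda\wedge\xi(m)}$. As $\lambda\wedge\xi(m)\ne\xi(m-2)$, the implication above gives the same bound with $m-2$ in place of $m$. After finitely many steps we reach $n$. This proves the first claim.

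\textbf{Step 4: the asymptotics.} Constants may now depend on $r$. By the first claim, \eqref{eq:dec} holds with $\lambda=\xi(n+2)>\xi$. Let
\[
a(s,\eps)=\Eb\Big[\one_{\Tc(s)}\frac{\Qb(E_\eps)}{\Qb[W]}\Big],\qquad a(s)=\Eb\Big[\one_{\Tc(s)}\frac{\mathsf g}{\Qb[W]}\Big].
\]
By Theorem~\ref{thm:green}, $a(s,\eps)=a(s)\eps^\xi+O((\eps/s)^{\xi+c})$. Since $W\ge1$, we have $\Pb(\Tc(\eps))\ge a(s,\eps)$. It follows that
\begin{equation}\label{eq:low}
a(s)\le\liminf_{\eps\to0}\eps^{-\xi}\Pb(\Tc(\eps))\le C .
\end{equation}
In the other direction, we split according to whether $N(s,\delta)=n$. Then \eqref{eq:one} with $B=\Tc(s)$ and \eqref{eq:dec} give
\[
\Pb(\Tc(\eps))\le w\,a(s,\eps)+C\eps^\xi s^{\lambda-\xi}\delta^{-\lambda}.
\]
In case (b), we choose $\delta=s^{(\lambda-\xi)/(2\lambda)}$, for $s$ small. In both cases we obtain
\begin{equation}\label{eq:cauchy}
\eps^{-\xi}\,\Pb(\Tc(\eps))=a(s)+O(s^c+\eps^cs^{-\xi-1}).
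\end{equation}
Letting $\eps\to0$ and then $s\to0$ shows that the left-hand side has a finite limit $a$, and that $a(s)=a+O(s^c)$. Taking $s$ to be a small power of $\eps$ in \eqref{eq:cauchy} gives the error term. Finally, $a(s)>0$ whenever $\Pb(\Tc(s))>0$, so $a>0$ by \eqref{eq:low}.
\end{proof}

\subsection{Application to CLE}

\begin{proof}[Proof of Theorem~\ref{thm:cle}]
Let $\Xc$ be a nested CLE$_\kappa$ in $D$, and let $n=2j$. Then (H1) is Proposition~\ref{prop:rough}, and (H2)(a) is (C3). The uniform upper bounds follow from the first part of Proposition~\ref{prop:main}.

Let $\Tc(s)$ be the event that $N(s,r)=2j$ and that the crossings are made by exactly $k$ loops, all of them outermost. A loop that surrounds a crossing loop also meets the complement of $B_r$, so it consists of outer arcs and inner chords. Its winding number around a point outside $B_r$ does not depend on the inner chords, once their pairing is given. Hence $\Tc(s)\in\Fc_{s,r}$, and $\Tc$ is a type by \eqref{eq:key}. We obtain other types by dropping the condition on $k$, the word ``outermost'', or both.

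Each event in the theorem differs from the corresponding $\Tc(\eps)$ by a subset of $\{N(\eps,r)\ge2j+2\}$, whose probability is $O(\eps^{\xi(2j+2)})$. It remains to show that $\Pb(\Tc(s))>0$ for some $s$, for the first and smallest of these types.

Choose $s/r$ so small that the bound of Lemma~\ref{lem:one} is at most $1/2$. Choose $k$ smooth Jordan curves $\beta_1,\dots,\beta_k$ in $\ol D$ that bound disjoint closed regions, each touching $\partial D$ at a single point outside $\ol B_r$. We require that they are transversal to $\partial B_s$ and $\partial B_r$, that each crosses $A_{s,r}$, and that they make $2j$ crossings in total.

Start an exploration at the point $\beta_1\cap\partial D$ and stop it at a small capacity time. With positive probability the hull is small and an outermost loop is being traced. By (C2) and (S2), with positive probability the rest of this loop follows $\beta_1$ closely and makes the same number of crossings. By (C1), we can repeat this for $\beta_2,\dots,\beta_k$. Finally, by (C1) and Lemma~\ref{lem:one}, with conditional probability at least $1/2$ no other loop crosses $A_{s,r}$. Then $\Tc(s)$ occurs.
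\end{proof}

\section{Arm events for SLE}\label{sec:sle}

We prove Theorem~\ref{thm:sle} by checking the assumptions of Proposition~\ref{prop:main}. Let $\eta$ be the SLE$_\kappa$ in $D$, and let $n$ be the number of arms. In all three settings, the endpoints of $\eta$ can be joined by a path that crosses any annulus centered at $0$ and contained in $B_1$ at most once. So (S1) applies to $\eta$.

\subsection{The range $\kappa\in(8/3,8)$}

Let $\Xc$ be the monochordal CLE built from $\eta$. Then (H1) follows from (S1) and from Proposition~\ref{prop:rough}, applied conditionally on $\eta$ with $O=D\setminus\eta$. Assumption (H2)(a) is (C3).

Let $\Tc(s)$ be the event that $N(s,r)=n$ and that all the crossings are made by $\eta$. This is a type. By (S2), $\eta$ makes exactly $n$ crossings of $A_{s,r}$ with positive probability. If $s/r$ is small, Lemma~\ref{lem:one} shows that with conditional probability at least $1/2$ no loop crosses. So $\Pb(\Tc(s))>0$. Since $\Wc_n(\eps,r)$ differs from $\Tc(\eps)$ by a subset of $\{N(\eps,r)\ge n+2\}$, Proposition~\ref{prop:main} proves the theorem in this range.

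\subsection{The range $\kappa\in(0,8/3]$}

There is no CLE in this range, and we take $\Xc=\{\eta\}$. Assumption (H1) is (S1). The events $\Tc(s)=\{N(s,r)=n\}$ form a type, and they have positive probability by (S2). The following lemma therefore completes the proof of Theorem~\ref{thm:sle}.

\begin{lemma}
For $\kappa\in(0,8/3]$, assumption (H2)(b) holds.
\end{lemma}

\begin{proof}
Work on $\{N(s,r)=n\}$. Let $K$ be the union of the outer arcs, and let $\gamma_1,\dots,\gamma_p$ be the inner chords in the order of $\eta$, where $p=\lceil n/2\rceil$. Let $\Omega$ be the component of $(D\cap B_r)\setminus K$ that contains $D\cap B_s$. It is simply connected, since each outer arc reaches $\partial B_r$. Let $\Lambda$ be the Brownian loop measure of the loops in $D\setminus K$ that meet both $\partial B_r$ and $\bigcup_i\gamma_i$. We set
\[
W=e^{-\mathsf c\Lambda/2},\qquad\mathsf c=\frac{(3\kappa-8)(6-\kappa)}{2\kappa}\le0 .
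\]
Then $1\le W<\infty$.

We first find the law of one chord given everything else. Count the visits of a curve to $B_s$, where a new visit begins only after an exit from $B_r$. The chord $\gamma_i$ starts when $\eta$ begins its $i$-th visit, which is a stopping time. It ends where the reversal of the remaining curve begins its $(p-i+1)$-th visit, which is a stopping time for that reversal. By the Markov property and reversibility \cite{Zh0}, given the two explored ends, the middle piece is an SLE$_\kappa$ in their complement $D_i$. Given these ends, $N(s,r)=n$ holds exactly when the middle piece stays in $B_r$.

So, given $K$ and the other chords, $\gamma_i$ is an SLE$_\kappa$ in $D_i=D\setminus(K\cup\bigcup_{k\ne i}\gamma_k)$ conditioned to stay in $B_r$. Equivalently, it is conditioned to stay in the component $\Omega_i$ of $\Omega\setminus\bigcup_{k\ne i}\gamma_k$ that has its endpoints on the boundary.

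The domains $\Omega_i$ and $D_i$ agree near these endpoints. By the restriction formula \cite{LSW,LW}, SLE$_\kappa$ in $\Omega_i$ has a density with respect to SLE$_\kappa$ in $D_i$ proportional to $\one_{\gamma_i\subset\Omega_i}e^{\mathsf c\Lambda_i/2}$. Here $\Lambda_i$ is the mass of the loops in $D_i$ that meet $\gamma_i$ and $\partial B_r$. The difference $\Lambda-\Lambda_i$ is the mass of the loops in $D\setminus K$ that meet $\partial B_r$ and one of the other chords, so it does not depend on $\gamma_i$.

Now weight the conditional law of $(\gamma_1,\dots,\gamma_p)$ given $\Fc_{s,r}$ by $W^{-1}\le1$, and normalize. Under the resulting probability measure, each $\gamma_i$ given the others is an SLE$_\kappa$ in $\Omega_i$. By (M1), this measure is the multiple SLE $\Qb$ in $\Omega$. Hence the conditional law is $W\,d\Qb/\Qb[W]$, with $\Qb[W]<\infty$.

It remains to bound $W$ when the chords stay in $B_\delta$, with $s<\delta\le r/2$. The complement of $D\setminus K$ contains an unbounded connected set that meets $B_\delta$, and the loops counted by $\Lambda$ avoid this set. Root each loop at its point of largest modulus $t\ge r$, as in \cite{LW}. The Brownian bubbles in $B_t$ at a given root that reach $\partial B_{t/2}$ have mass $O(t^{-2})$. By Beurling's estimate, a proportion $O(\sqrt{\delta/t})$ of them go on to $B_\delta$ while avoiding the connected set. Therefore
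\[
\Lambda\le C\int_r^\infty\sqrt{\delta/t}\;\frac{dt}t\le C\sqrt{\delta/r}.\qedhere
\]
\end{proof}

\end{document}
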